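\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\k}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ab}{ab}

\title[Propagation and the Cayley--Hamilton theorem]
{Propagation of jump loci and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof by linear algebra of the theorem of Denham, Suciu and
Yuzvinsky that the characteristic varieties of an abelian duality space
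propagate. When twisted cohomology vanishes in degree $p+1$, an explicit
matrix lifts each twisted $p$-cocycle to a cocycle with coefficients in
the group ring of the abelianization. That it does so follows from the
Cayley--Hamilton theorem, and no other commutative algebra is used.
The same matrix gives propagation of resonance for spaces with the EPY
property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

The cohomology jump loci of a finite complex in different degrees need not
be comparable. Denham, Suciu and Yuzvinsky \cite{DSY17} found a duality
condition under which they are nested, and which holds for complements of
hyperplane arrangements and for many toric complexes. The purpose of this
note is to derive their theorem from a single matrix identity.

\subsection{Abelian duality and characteristic varieties}
\label{subsec:intro-cv}
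Let $X$ be a connected space with fundamental group $G$, and let $\k$ be a
field. Adapting a notion of Bieri and Eckmann \cite{BE}, the paper
\cite{DSY17} calls $X$ an \emph{abelian duality space of dimension $n$
over $\k$} if $X$ has the homotopy type of a finite $n$-dimensional
CW-complex and $H^p(X,\k G^{\ab})$ is nonzero exactly when $p=n$.

Each character $\rho\colon G\to\k^*$ defines a rank one local system
$\k_\rho$. The \emph{characteristic varieties} of $X$ are the sets
\[
\V^p(X,\k)=\{\rho\in\Hom(G,\k^*)\mid H^p(X,\k_\rho)\ne0\}.
\]

\begin{theorem}[\cite{DSY17}, Thm.~1.1]
\label{thm:cv}
Let $X$ be an abelian duality space of dimension $n$ over $\k$, and let
$\rho$ be a character of $G$. If $H^p(X,\k_\rho)\ne0$ and $p\le q\le n$,
then $H^q(X,\k_\rho)\ne0$. Thus
\[
\{\mathbf 1\}=\V^0(X,\k)\subseteq\V^1(X,\k)\subseteq\cdots\subseteq\V^n(X,\k).
\]
\end{theorem}

\subsection{The EPY property and resonance varieties}
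\label{subsec:intro-res}
Now let $X$ be a finite, connected CW-complex of dimension $n$, and put
$A=H^\bullet(X,\k)$. In characteristic $2$, assume that $H_1(X,\Z)$ has no
$2$-torsion. Then $a^2=0$ for all $a\in A^1$, so $A$ is a module over
$E=\bigwedge A^1$. The \emph{resonance varieties} of $X$ are the sets
\[
\RR^p(X,\k)=\{a\in A^1\mid H^p(A,a\cdot)\ne0\}.
\]
Grade the dual module $A^*$ by placing $(A^p)^*$ in degree $n-p$. The space
$X$ has the \emph{EPY property} over $\k$ if $A^*$ has a free
$E$-resolution whose $j$-th term is generated in degree $j$, for every $j$.
The name refers to Eisenbud, Popescu and Yuzvinsky \cite{EPY03}, who
established this property, and propagation of resonance, for complements
of hyperplane arrangements.

\begin{theorem}[\cite{DSY17}, Thm.~1.2]
\label{thm:res}
Let $X$ be as above, with the EPY property over $\k$. Then
\[
\{0\}=\RR^0(X,\k)\subseteq\RR^1(X,\k)\subseteq\cdots\subseteq\RR^n(X,\k).
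\]
\end{theorem}

\subsection{Earlier proofs}
\label{subsec:intro-earlier}
The proof of Theorem~\ref{thm:cv} in \cite{DSY17} regards the equivariant
cochain complex as a free resolution of $D=H^n(X,\k G^{\ab})$, and so
identifies $H^p(X,\k_\rho)$ with $\Tor_{n-p}(D,\k_\rho)$. It then shows that
the nonvanishing of these groups is unaffected by localizing at $\rho$, and
concludes by means of a minimal free resolution over the local ring.
Liu, Maxim and Wang \cite[\S2]{LMW18} use instead the Buchsbaum--Eisenbud
theory of the Fitting ideals of a finite free resolution. Their method also
gives codimension bounds, which we do not address. Recently, Yun
\cite[Prop.~9.1]{Yun26} gave a simple proof of a propagation statement for
complexes over a regular ring; it too begins by passing to a local ring.

Propagation can also be deduced from Grothendieck's theorem on cohomology
and base change \cite[Thm.~III.12.11]{Hart}, as is done for the analogous
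loci of coherent sheaves by Hacon \cite{Hac04} and by Pareschi and Popa
\cite{PP11}. Tengan \cite{Ten13} has an elementary proof of Grothendieck's
theorem, based on normal forms of matrices over a local ring and on
Nakayama's lemma. This circle of ideas is the closest to ours: the
\emph{statement} of Lemma~\ref{lem:lift} below is a known case of base
change.

\subsection{A formula for lifting cocycles}
\label{subsec:intro-formula}
Our contribution is the proof of that lemma, which replaces the local
algebra by a formula. If $H^{p+1}(X,\k_\rho)=0$, the twisted cochain
complex has a contracting homotopy $(s,t)$ in degree $p+1$. Over
$\k G^{\ab}$, the same matrices fail to be a contracting homotopy by an
error term $w$ that vanishes at $\rho$. If $f$ is the characteristic
polynomial of $w$, then
\[
x\longmapsto f(1-sd)\,x
\]
turns each twisted $p$-cocycle into a cocycle over $\k G^{\ab}$ with the
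same value at $\rho$. For $p<n$ the latter is a coboundary, and hence so is
the former.

The argument involves no localization, resolutions, derived functors or
determinantal ideals, and it does not appeal to Nakayama's lemma. Its two
ingredients are classical. Lifting a homotopy from a residue field is a
standard device, and the Cayley--Hamilton theorem is the determinant trick
from which Nakayama's lemma is usually derived \cite[\S4.1]{Eis95}. We have
not seen them combined in this way elsewhere.

\subsection{Outline}
\label{subsec:intro-outline}
In \S\ref{sect:lift} we prove the lifting lemma. In \S\ref{sect:prop} we
apply it to the two cochain complexes that define the jump loci, and we
finish with some remarks and examples. The proof of Theorem~\ref{thm:cv}
consists of \S\ref{subsec:lemma} and \S\ref{subsec:cv}.

\section{Lifting cocycles}
\label{sect:lift}

\subsection{Algebraic preliminaries}
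\label{subsec:prelim}
Let $R$ be a commutative ring, and let $r\mapsto\bar r$ be a homomorphism
from $R$ onto a field $\k$. We apply the bar entrywise to vectors and
matrices, and coefficientwise to polynomials, and we call the result the
\emph{reduction}. A cochain complex $C$ whose terms are free $R$-modules
with finite bases thus reduces to a complex $\oC$ of $\k$-vector spaces.

We use the Cayley--Hamilton theorem in its usual form
\cite[Thm.~4.3]{Eis95}: if $w$ is a square matrix over $R$ and
$f(T)=\det(T-w)$, then $f(w)=0$.

\subsection{The lifting lemma}
\label{subsec:lemma}

\begin{lemma}
\label{lem:lift}
Let $C$ be a cochain complex of free $R$-modules of finite rank, and suppose
that $H^{p+1}(\oC)=0$. Then every $p$-cocycle of $\oC$ is the reduction of a
$p$-cocycle of $C$. In particular, if $H^p(C)=0$, then $H^p(\oC)=0$.
\end{lemma}

\begin{proof}
Write the differentials as
$C^p\xrightarrow{\,d\,}C^{p+1}\xrightarrow{\,d'\,}C^{p+2}$.
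Choose a matrix $\bar s$ over $\k$ such that $\bar d\bar s$ is the identity
on $\im\bar d=\ker\bar d'$. Then $1-\bar d\bar s$ vanishes on $\ker\bar d'$,
so it equals $\bar t\bar d'$ for some matrix $\bar t$. Lift $\bar s$ and
$\bar t$ to matrices $s$ and $t$ over $R$, and set
\[
e=1-sd,\qquad w=1-ds-td',\qquad f(T)=\det(T-w).
\]
Since $d'd=0$, we have $de=d-dsd=wd$. Hence, by Cayley--Hamilton,
\begin{equation}
\label{eq:key}
d\,f(e)=f(w)\,d=0 .
\end{equation}
So $f(e)x$ is a cocycle for every $x\in C^p$. Since $\bar w=0$, the
polynomial $\bar f$ is a power of $T$. If $\bar d\bar x=0$, then
$\bar e\bar x=\bar x$, and therefore $f(e)x$ reduces to $\bar x$.

The last assertion follows, as the reduction of a coboundary is a
coboundary.
\end{proof}

\section{Propagation of jump loci}
\label{sect:prop}

\subsection{Characteristic varieties}
\label{subsec:cv}

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
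We may assume that $X$ is a finite CW-complex, with universal cover
$\widetilde X$. Let $R=\k G^{\ab}$, and let
$C=\Hom_{\Z G}(C_\bullet(\widetilde X),R)$ be the cellular cochain complex
with coefficients in $R$. It is free over $R$, with one basis element for
each cell of $X$, and its differentials are the images in $R$ of the boundary
matrices of $\widetilde X$. The character $\rho$ extends to a surjection
$R\to\k$, and the corresponding reduction $\oC$ is the cellular cochain
complex with coefficients in $\k_\rho$.

For $p<n$ we have $H^p(C)=0$ by hypothesis. By Lemma~\ref{lem:lift}, then,
$H^p(X,\k_\rho)\ne0$ implies $H^{p+1}(X,\k_\rho)\ne0$, and the claim follows
by induction on $q$. Finally, $H^0(X,\k_\rho)$ is the space of
$G$-invariants of $\k_\rho$, which is nonzero only for $\rho=\mathbf 1$.
\end{proof}

\subsection{Resonance varieties}
\label{subsec:res}
Let $e_1,\dots,e_m$ be a basis of $A^1$, let $x_1,\dots,x_m$ be the dual
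basis, and put $S=\k[x_1,\dots,x_m]$. Multiplication by
$\sum_i e_i\otimes x_i$ makes $A\otimes_\k S$ into a cochain complex of free
$S$-modules of finite rank. As in \cite{EPY03,DSY17}, we use the standard
translation provided by the BGG correspondence \cite[Thm.~7.7]{Eis05}: the
EPY property holds if and only if
\begin{equation}
\label{eq:bgg}
H^p(A\otimes_\k S)=0\quad\text{for all }p\ne n.
\end{equation}
Indeed, compute $\Tor^E(A^*,\k)$ from the Cartan resolution of $\k$, whose
$j$-th term is $E\otimes_\k(S_j)^*$. This shows that the part of
$\Tor_j^E(A^*,\k)$ of internal degree $j+n-p$ is dual to the part of
$H^p(A\otimes_\k S)$ of polynomial degree $j$.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Evaluation at $a\in A^1$ is a surjection $S\to\k$, under which
$A\otimes_\k S$ reduces to $(A,a\cdot)$. By \eqref{eq:bgg} and
Lemma~\ref{lem:lift}, we have $\RR^p(X,\k)\subseteq\RR^{p+1}(X,\k)$ for
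$p<n$. Finally, $H^0(A,a\cdot)\ne0$ if and only if $a\cdot1=0$.
\end{proof}

\subsection{Discussion and examples}
\label{subsec:discuss}

\begin{remark}
\label{rem:conventions}
Theorem~\ref{thm:cv} covers the other conventions used in \cite{DSY17}.
For an abelian duality space over $\Z$, the groups $H^p(X,\Z G^{\ab})$
vanish for $p\ne n$, and the one in degree $n$ is torsion-free. By the
universal coefficient theorem, $H^p(X,\k G^{\ab})=0$ for $p<n$ and every
field $\k$, which is all that the proof requires. Also, $H_p(X,\k_\rho)$ is
dual to $H^p(X,\k_{\rho^{-1}})$, so the jump loci defined by homology
satisfy the same inclusions.
\end{remark}

\begin{remark}
\label{rem:one-degree}
The proof works one degree at a time. For any connected CW-complex $X$ of
finite type, the vanishing of the single module $H^p(X,\k G^{\ab})$ implies
$\V^p(X,\k)\subseteq\V^{p+1}(X,\k)$. The field $\k$ is arbitrary, and
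$G^{\ab}$ may have torsion of any order.
\end{remark}

In the first example, the formula recovers the expected lift.

\begin{example}
\label{ex:torus}
For the $2$-torus, $R=\k[u^{\pm1},v^{\pm1}]$, and the differentials are
\[
d^0=\begin{pmatrix}u-1\\ v-1\end{pmatrix},\qquad
d^1=\begin{pmatrix}1-v& u-1\end{pmatrix}.
\]
Let $\rho(u)=\lambda\ne1$ and $\rho(v)=\mu$, and take $p=1$, so that
$d=d^1$ and $d'=0$. We may choose $s=(0,(\lambda-1)^{-1})^{\top}$. Then
$w=(\lambda-u)/(\lambda-1)$ and $f(T)=T-w$.

The constant vector $x=(\lambda-1,\mu-1)^{\top}$ reduces to a cocycle, but
$dx\ne0$. The first-order correction $ex=x-s\,dx$ is not a cocycle either,
since $d(ex)=w\,dx\ne0$. On the other hand,
\[
f(e)x=\frac{u-1}{\lambda-1}\,x-s\,dx
=\begin{pmatrix}u-1\\ v-1\end{pmatrix}=d^0(1).
\]
\end{example}

The second example shows that Lemma~\ref{lem:lift} cannot be proved by
formal manipulation of homotopies alone. Some use of finite rank is needed,
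and in our proof this is supplied by the characteristic polynomial.

\begin{example}
\label{ex:infinite}
Let $R=\k[z]$, with reduction $z\mapsto0$. Let $C^0$ be free on
$x_0,x_1,\dots$, let $C^1$ be free on $y_1,y_2,\dots$, and let all other
terms vanish. Set $dx_i=y_i-zy_{i+1}$, with the convention $y_0=0$.
Looking at the term of highest index shows that $d$ is injective. Moreover,
$\bar d$ is surjective, with kernel $\k\bar x_0$. Thus $H^0(C)=0$ and
$H^1(\oC)=0$, yet $H^0(\oC)\ne0$. If we take $sy_i=x_i$, the error term is
$wy_i=zy_{i+1}$, which satisfies no monic polynomial over $R$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BE}
R.~Bieri, B.~Eckmann,
\emph{Groups with homological duality generalizing Poincar\'e duality},
Invent. Math. \textbf{20} (1973), 103--124.

\bibitem{DSY17}
G.~Denham, A.~I.~Suciu, S.~Yuzvinsky,
\emph{Abelian duality and propagation of resonance},
Selecta Math. \textbf{23} (2017), 2331--2367; arXiv:1512.07702.

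\bibitem{Eis95}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math., vol.~150, Springer, New York, 1995.

\bibitem{Eis05}
D.~Eisenbud,
\emph{The geometry of syzygies},
Grad. Texts in Math., vol.~229, Springer, New York, 2005.

\bibitem{EPY03}
D.~Eisenbud, S.~Popescu, S.~Yuzvinsky,
\emph{Hyperplane arrangement cohomology and monomials in the exterior algebra},
Trans. Amer. Math. Soc. \textbf{355} (2003), 4365--4383.

\bibitem{Hac04}
C.~D.~Hacon,
\emph{A derived category approach to generic vanishing},
J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem{Hart}
R.~Hartshorne,
\emph{Algebraic geometry},
Grad. Texts in Math., vol.~52, Springer, New York, 1977.

\bibitem{LMW18}
Y.~Liu, L.~Maxim, B.~Wang,
\emph{Mellin transformation, propagation, and abelian duality spaces},
Adv. Math. \textbf{335} (2018), 231--260; arXiv:1709.02870.

\bibitem{PP11}
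G.~Pareschi, M.~Popa,
\emph{GV-sheaves, Fourier--Mukai transform, and generic vanishing},
Amer. J. Math. \textbf{133} (2011), 235--271; arXiv:math/0608127.

\bibitem{Ten13}
E.~Tengan,
\emph{A proof of Grothendieck's base change theorem},
preprint (2013), arXiv:1312.7320.

\bibitem{Yun26}
Z.~Yun,
\emph{Generic vanishing for Dolbeault cohomology of mixed Hodge modules on
abelian varieties},
preprint (2026), arXiv:2610.22678.

\end{thebibliography}

\end{document}
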